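\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\RP{\mathbb{R}P}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cd}{cd}
\newcommand{\bs}[1]{\boldsymbol{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[]{The topological complexity of wedges and free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dranishnikov and Sadykov computed the topological complexity of a free product by proving the formula
\[
\TC(X\vee Y)=\max\{\TC X,\TC Y,\cat(X\times Y)\}
\]
under a dimension hypothesis. We show that this hypothesis cannot be weakened even by one. In general the left side exceeds the right side by at most $\min\{\cat X,\cat Y\}$, and this excess occurs for every value of the minimum. The examples disprove Farber's conjecture on wedges. For free products we prove the formula for all groups and all sequential topological complexities.
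\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected CW complex. One writes $\cat X\le k$ if $X$ is a union of $k+1$ open sets whose inclusions are null-homotopic. One writes $\TC_rX\le k$ if $X^r$ is a union of $k+1$ open sets on each of which the $r$ projections to $X$ are homotopic. This defines the reduced \emph{Lusternik--Schnirelmann category} \cite{CLOT}, the \emph{topological complexity} $\TC=\TC_2$ \cite{Fa1}, and its \emph{sequential} versions \cite{Ru}. For a discrete group these are the invariants of its classifying space. Products of complexes carry the CW topology.

Dranishnikov and Sadykov \cite{DS} proved that
\[
\TC(G*H)=\max\{\TC(G),\TC(H),\cd(G\times H)\}
\]
when the geometric dimensions of $G$ and $H$ equal their cohomological dimensions. They obtained this as a case of a theorem on wedges. Put
\[
M(X,Y)=\max\{\TC X,\TC Y,\cat(X\times Y)\}.
\]
Their theorem says that
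\begin{equation}\label{eq:DS}
\TC(X\vee Y)=M(X,Y)\quad\text{if}\quad M(X,Y)\ge\max\{\dim X,\dim Y\}+1 .
\end{equation}
The inequality $\TC(X\vee Y)\ge M(X,Y)$ always holds \cite[Theorem 3.6]{Dr1}. Our main result determines what remains of the formula when the hypothesis is dropped.

\begin{theorem}\label{th:main}
For all connected CW complexes $X$ and $Y$,
\[
M(X,Y)\le\TC(X\vee Y)\le M(X,Y)+\min\{\cat X,\cat Y\}.
\]
For every $m\ge1$ the upper bound is attained by closed manifolds $X$ and $Y$ with $\min\{\cat X,\cat Y\}=m$.
\end{theorem}

The inequality
\begin{equation}\label{eq:Farber}
\TC(X\vee Y)\le\max\{\TC X,\TC Y,\cat X+\cat Y\}
\end{equation}
was stated in \cite[Theorem 19.1]{Fa2}. Dranishnikov pointed out a gap in its proof and named it \emph{Farber's conjecture} \cite[Remark 3.7]{Dr1}. Our manifolds satisfy $\cat X+\cat Y<\TC X$, which gives the following.

\begin{corollary}\label{cor}
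Farber's conjecture is false, already for $Y=S^1$. It remains false if any fixed constant is added to the right side of \eqref{eq:Farber}.
\end{corollary}

When both summands are aspherical, no hypothesis is needed.

\begin{theorem}\label{th:groups}
For all groups $G$, $H$ and all $r\ge2$,
\[
\TC_r(G*H)=\max\Big\{\TC_r(G),\ \TC_r(H),\ \max_{0<a<r}\cd(G^a\times H^{r-a})\Big\}.
\]
\end{theorem}

REMARK 1. A group whose geometric and cohomological dimensions differ has been announced in \cite{OA}. Theorem~\ref{th:groups} includes such groups. Its proof adapts the pasting argument of \cite{DS}, and the case $r=2$ can also be deduced from a variant of \eqref{eq:DS} given in Section 5 of that paper. Upper bounds for graphs of groups are proved in \cite{CLL}.

REMARK 2. The preprint \cite{Za} asserts that $\TC(X\vee Y)=M(X,Y)$ with no dimension hypothesis. The argument there takes $X\times X$ and $X\times Y$ to meet in one point of $(X\vee Y)^2$, whereas they meet in a copy of $X$. By Theorem~\ref{th:main} the assertion itself is false.

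\section{Topological complexity of a wedge}

Theorem~\ref{th:main} and Corollary~\ref{cor} follow from the next two statements, with $Y$ the torus $T^m$ in the second.

\begin{theorem}\label{th:upper}
If $X$ and $Y$ are connected CW complexes and $\cat Y\le\TC X$ (for example, if $\cat Y\le\cat X$), then
\[
\TC(X\vee Y)\le\TC X+\cat Y .
\]
\end{theorem}

This sharpens the bound $\TC^MX+\TC^MY$ of \cite[Theorem 3.6]{Dr1}, where $\TC^M\ge\TC$ is the monoidal topological complexity. Like that bound, it is proved by multiplying open covers.

\begin{theorem}\label{th:gap}
Let $b\ge2$ be a power of $2$. There is a closed manifold $X$ with $\TC X=12b-5$ and $\cat X\le10b-3$ that has the following property. If the category and the mod $2$ cup-length of a connected CW complex $Y$ both equal $m\le b-1$, then
\[
\TC(X\vee Y)=\TC X+m,
\]
although $\TC Y<\TC X$ and $\cat X+\cat Y<\TC X$.
\end{theorem}

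A variation of the construction shows that the hypothesis in \eqref{eq:DS} is sharp.

\begin{theorem}\label{th:sharp}
There is a connected finite complex $X$ with
\[
M(X,T^3)=\dim X=15\qquad\text{and}\qquad\TC(X\vee T^3)=16 .
\]
\end{theorem}

The idea is that a motion planner on $X\times X$ and a categorical cover of $X\times Y$ each induce a categorical cover of $X\times\{*\}$. In the examples these induced covers are incompatible unless extra sets are used. We detect this with a Massey product. Massey products were used in a different way to bound $\TC$ from below by Grant \cite{Gr}.

Our examples $X$ have fundamental group $(\Z/2)^2$, and we leave the following open.

\begin{problem}
Does $\TC(X\vee Y)=M(X,Y)$ hold for simply connected $X$ and $Y$?
\end{problem}

\section{Preliminaries}

Throughout, $W=X\vee Y$, the wedge point $*$ is a vertex, and $\rho_X\colon W\to X$, $\rho_Y\colon W\to Y$ are the retractions. We use these standard facts. Both $\cat$ and $\TC$ are subadditive on products, and $\cat X\le\TC X\le2\cat X$. A nonzero product of $k$ classes of the form $c\otimes1-1\otimes c$ forces $\TC X\ge k$ \cite{CLOT,Fa1}. For connected Lie groups $\TC=\cat$ \cite{Fa3}, and $\TC(\RP^7)=7$ \cite{FTY}. For discrete groups $\cat=\cd$; see \cite{EG} and \cite[Theorem 1]{DS}.

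\subsection{Pasting sections}
Replace the diagonal $W\to W^r$ by a fibration, and let $\Delta^k_r(W)$ be the fiberwise join of $k+1$ copies of it. Its fiber is $(k-1)$-connected. By Schwarz's theorem \cite{Sch}, it has a section over a subcomplex $K\subset W^r$ if and only if $K$ is covered by $k+1$ open sets on which the projections to $W$ are homotopic.

If $\Pi$ is a product of copies of $X$ and $Y$, let $\partial\Pi$ be the set of points with some coordinate equal to $*$. The empty product is a point, with $\partial\Pi=\emptyset$. The space $W^r$ is a union of $2^r$ products with $r$ factors, which we call \emph{blocks}. We write $\cd(K,L)\le n$ if $H^i(K,L)$ vanishes for $i>n$ with all local coefficients on $K$.

\begin{lemma}\label{lem:paste}
Let $X$, $Y$ be finite-dimensional and $k\ge2$. Suppose that $\Delta^k_r(W)$ has a section over each block, and that $\cd(\Pi,\partial\Pi)\le k-1$ for all products $\Pi$ with fewer than $r$ factors. Then $\TC_rW\le k$.
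\end{lemma}

\begin{proof}
Let $T\subset W^r$ be the set of points with some coordinate $*$. Distinct blocks meet inside $T$. The complex $T$, and its intersection $\partial\Pi$ with a block $\Pi$, are built by successively attaching products $\Pi'$ with fewer than $r$ factors along $\partial\Pi'$. Hence $\cd T\le k-1$ and $\cd\partial\Pi\le k-1$.

Let $F$ be the fiber. The obstructions to a section $s$ over $T$ lie in $H^{i+1}(T;\pi_iF)$, $i\ge k$, so $s$ exists. Let $s_\Pi$ be a section over a block $\Pi$. The obstructions to a fiberwise homotopy from $s_\Pi$ to $s$ over $\partial\Pi$ lie in $H^i(\partial\Pi;\pi_iF)$, $i\ge k$, and vanish too. Extend this homotopy to a fiberwise deformation of $s_\Pi$. The deformed sections agree on $T$ and define a section over $W^r$.
\end{proof}

\subsection{Products of covers}
The next lemma is the usual proof of the product inequalities (see \cite{Fa1}), with multiplicities counted pointwise.

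\begin{lemma}\label{lem:product}
Let $\mathcal U^1,\dots,\mathcal U^s$ be finite open covers of a normal space $Z$. Let $m_a(z)$ be the number of members of $\mathcal U^a$ containing $z$, and suppose that $\sum_a(m_a(z)-1)\le k$ for all $z$. Then $Z$ has a cover by $k+1$ sets, each a disjoint union of open sets contained in intersections $U^1\cap\dots\cap U^s$ with $U^a\in\mathcal U^a$.
\end{lemma}

\begin{proof}
Take partitions of unity $\{f^a_i\}$ subordinate to the covers. For $I=(i_1,\dots,i_s)$ put $f_I=\prod_af^a_{i_a}$. For a nonempty set of indices of the form $R=R_1\times\dots\times R_s$ let
\[
O_R=\{z\mid f_I(z)>0\text{ and }f_I(z)>f_J(z)\text{ for all }I\in R,\ J\notin R\}.
\]
If $O_R$ meets $O_{R'}$, then one of $R$, $R'$ contains the other. So the sets $O_R$ with a given value of $\sum_a(|R_a|-1)$ are disjoint. A point $z$ lies in $O_R$ when each $R_a$ consists of the indices that maximize $f^a_i(z)$, and then $|R_a|\le m_a(z)$.
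\end{proof}

\subsection{Cochains of a cover}\label{ss:cochains}
Here and in Sections~\ref{s:lower} and~\ref{s:examples} the coefficients are $\Z/2$. For an open cover $U_0,\dots,U_k$ of a space $Z$ consider the \v Cech complex of singular cochains
\[
A^{p,q}=\bigoplus_{i_0<\dots<i_p}C^q(U_{i_0}\cap\dots\cap U_{i_p}),
\]
with total differential $D$ and product $(aa')_{i_0\dots i_{p+p'}}=a_{i_0\dots i_p}\smile a'_{i_p\dots i_{p+p'}}$. Restriction $C^*(Z)\to A$ is a map of differential graded algebras. It induces an isomorphism in cohomology by the Mayer--Vietoris principle. The differential ideals $F^p=A^{\ge p,*}$ satisfy
\[
F^pF^{p'}\subset F^{p+p'},\qquad F^{k+1}=0,\qquad A/F^1=\textstyle\bigoplus_iC^*(U_i).
\]
All of this is compatible with restriction to a subspace of $Z$.

\begin{lemma}\label{lem:cochains}
{\rm(a)} A class that vanishes on every $U_i$ has a representative in $F^1$.

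{\rm(b)} If $\bs x,\bs y\in F^1$ are cocycles of degree one, then $\bs{xy}+\bs{yx}\in D(F^1)$.

{\rm(c)} Let $X$ be a connected complex and let $f\colon Z\to X$ be null-homotopic on every $U_i$. Let $u,v\in H^{>0}(X)$ satisfy $uv=0$. If cocycles $\bs u,\bs v\in F^1$ represent $f^*u$ and $f^*v$, then $\bs{uv}\in D(F^1)$.
\end{lemma}

\begin{proof}
Part (a) follows from the exact sequence of $F^1\subset A$. In (b), one has $\bs{xy}+\bs{yx}=Dc$ for $c_{ij}=\bs x_{ij}\bs y_{ij}$.

For (c), choose homotopies $h_i\colon U_i\times I\to X$ from $f$ to the constant map to $*$. Put $E=\bigoplus_iC^*(U_i\times I,U_i\times1)$. Let $A'\subset A\times E$ be the algebra of pairs $(a,e)$ such that $a$ mod $F^1$ is the restriction of $e$ to the sets $U_i\times0$. The inclusion $F^1\to A'$, $a\mapsto(a,0)$, has the acyclic quotient $E$. The map $C^*(X,*)\to A'$, $c\mapsto(f^*c,(h_i^*c)_i)$, is multiplicative. We obtain a ring homomorphism $\lambda\colon H^*(X,*)\to H^*(F^1)$ that lifts $f^*$.

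The classes of $\bs u$ and $\bs v$ in $H^*(F^1)$ differ from $\lambda(u)$ and $\lambda(v)$ by classes of the form $[Da]$, $a\in A$. Such classes annihilate $H^*(F^1)$ on both sides, because $F^1$ is an ideal. Hence $[\bs{uv}]=\lambda(uv)=0$ in $H^*(F^1)$.
\end{proof}

\section{Proof of Theorems~\ref{th:groups} and~\ref{th:upper}}

\begin{proof}[Proof of Theorem~\ref{th:groups}]
Let $X$ and $Y$ be classifying spaces of $G$ and $H$, and let $k$ be the right side of the formula. The lower bound is proved as in \cite{Dr1}; see also \cite{DST}. Since $X$ and $Y$ are retracts of $W$, we have $\TC_rW\ge\max\{\TC_rX,\TC_rY\}$. Suppose that the projections to $W$ are homotopic on a set $U\subset X^a\times Y^{r-a}$, where $0<a<r$. Composing with $\rho_X$ and $\rho_Y$ shows that every coordinate map of $U$ is null-homotopic. Hence $\TC_rW\ge\cat(X^a\times Y^{r-a})=\cd(G^a\times H^{r-a})$.

For the upper bound we may assume that $k$ is finite and both groups are nontrivial. Then both contain $\Z$, so $k\ge2$, and we can take $X$ and $Y$ finite-dimensional. By the choice of $k$, the fibration $\Delta^k_r(W)$ has a section over each block.

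Since $\cd(K\times\Z)=\cd K+1$ for any group $K$, adding a factor $X$ or $Y$ to a product $\Pi$ strictly increases $\cd\Pi$. A product with fewer than $r$ factors can be enlarged to a block involving both $X$ and $Y$, so it has $\cd\Pi\le k-1$.

We show that $\cd(\Pi,\partial\Pi)\le\cd\Pi$ by induction on the number of factors. The complex $\partial\Pi$ is built by attaching proper subproducts $\Pi'$ along $\partial\Pi'$, and $\cd(\Pi',\partial\Pi')\le\cd\Pi'\le\cd\Pi-1$. So $\cd\partial\Pi\le\cd\Pi-1$, and the exact sequence of the pair completes the induction. Now Lemma~\ref{lem:paste} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Let $t=\TC X$ and $c=\cat Y\le t$. Cover $X\times X$ by open sets $U_0,\dots,U_t$ on which the projections are homotopic. Cover $Y$ by open sets $V_0,\dots,V_c$ that contain $*$ and contract to it relative to $*$ \cite[Lemma 1.25]{CLOT}. By deleting points, arrange that $(*,*)$ lies in only one $U_i$ and that $*$ lies in only one $V_j$. The inclusion of $\rho_Y^{-1}(V_j)$ in $W$ is homotopic to the restriction of $\rho_X$.

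Let $p_1,p_2\colon W^2\to W$ be the projections. Consider three covers of $W^2$: the pullback of $\{U_i\}$ by $\rho_X\times\rho_X$, and the pullbacks of $\{V_j\}$ by $\rho_Yp_1$ and by $\rho_Yp_2$. On the intersection of one member from each cover,
\[
p_1\simeq\rho_Xp_1\simeq\rho_Xp_2\simeq p_2 .
\]
The sum in Lemma~\ref{lem:product} is at most $t$ on $X\times X$, at most $t+c$ on $X\times Y$ and $Y\times X$, and at most $2c$ on $Y\times Y$. Therefore $\TC W\le t+c$.
\end{proof}

\section{A lower bound for $\TC(X\vee Y)$}\label{s:lower}

Let $X$ be a connected finite complex, let $x,y\in H^1(X)$, and let $b\ge2$ be a power of $2$. Put $u=x^b$ and $v=y^b$, and assume that
\begin{equation}\label{eq:hyp1}
uv=0,\qquad v^4=0,\qquad v^3\notin uH^*(X).
\end{equation}
Then the Massey product $\langle u,v,v^3\rangle$ is defined. Let $\xi$ be an element of it.

\begin{proposition}\label{prop:lower}
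Let $\beta,\gamma\in H^*(X)$ be products of $\ell\ge0$ and $j\ge0$ classes of positive degree, respectively. Suppose that a homology class of the form $\mu=\gamma\frown\mu'$ satisfies
\begin{equation}\label{eq:hyp2}
u^3\frown\mu=0,\qquad v^2\frown\mu=0,\qquad\langle\beta u^2\xi,\mu\rangle=1 .
\end{equation}
Then for every connected CW complex $Y$ of cup-length at least $m\ge0$,
\[
\TC(X\vee Y)\ge\ell+5b+\min\{2b,\ j+m+1\}.
\]
\end{proposition}

\begin{proof}
Denote the right side by $k+1$ and suppose that $\TC W\le k$. Then $Z=X\times W$ is covered by open sets $U_0,\dots,U_k$ on which the two projections to $W$ are homotopic. In the algebra $A$ of this cover,
\begin{equation}\label{eq:vanish}
F^{\ell+7b}=0\qquad\text{and}\qquad F^{\ell+5b+j+m+1}=0 .
\end{equation}
We construct a class $\theta_0\in H^*(Z)$ and evaluate it on $\mu\times[*]$ in two ways.

\subsubsection*{The class $\theta_0$}
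For $c\in H^{>0}(X)$ the class $\bar c=c\otimes1+1\otimes\rho_X^*c$ vanishes on each $U_i$. Choose cocycles $\bs x,\bs y\in F^1$ representing $\bar x,\bar y$. Since $b$ is a power of $2$, the cocycles $\bs u=\bs x^b$ and $\bs v=\bs y^b$ in $F^b$ represent $\bar u$ and $\bar v$. Also $\bar v^4=0$, so $\bs v^4=D\bs r$ for some $\bs r\in A$. Write $\beta=\beta_1\cdots\beta_\ell$, and let $\bs\beta\in F^\ell$ be a cocycle representing $\bar\beta_1\cdots\bar\beta_\ell$.

If $g\in F^{3b}$, then $g\bs v^4\bs\beta=0$ by \eqref{eq:vanish}, and so
\[
D(g\,\bs r\bs\beta)=(Dg)\,\bs r\bs\beta .
\]
Thus a cocycle $g\in F^{3b}$ defines a class $\theta(g)=[g\,\bs r\bs\beta]\in H^*(Z)$, which depends only on $g$ modulo $D(F^{3b})$. By Lemma~\ref{lem:cochains}(b), reordering a word of length at least $4$ in $\bs u,\bs v$ changes it by an element of $D(F^{4b-1})\subset D(F^{3b})$. Hence the classes $\theta_0=\theta(\bs u^3)$, $\theta_1=\theta(\bs u\bs v^2)$ and $\theta_2=\theta(\bs v^3)$ satisfy
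\begin{equation}\label{eq:rel}
\bar v^2\theta_0=\bar u^2\theta_1,\qquad\bar v\theta_1=\bar u\theta_2 .
\end{equation}

\subsubsection*{Evaluation on $X\times X$}
Since $v^3\notin uH^*(X)$, there is $\nu\in H_{3b}(X)$ with $u\frown\nu=0$ and $v^3\frown\nu=[*]$. Together with $v^2\frown\mu=0$, $uv=0$, $u^3\frown\mu=0$ and \eqref{eq:rel}, this gives
\begin{align*}
\langle\theta_0,\mu\times[*]\rangle
&=\langle\bar v^2\theta_0,\ \mu\times(v\frown\nu)\rangle
=\langle\bar u^2\theta_1,\ \mu\times(v\frown\nu)\rangle\\
&=\langle\theta_1,\ (u^2\frown\mu)\times(v\frown\nu)\rangle
=\langle\bar v\theta_1,\ (u^2\frown\mu)\times\nu\rangle\\
&=\langle\bar u\theta_2,\ (u^2\frown\mu)\times\nu\rangle
=\langle\theta_2,\ (u^3\frown\mu)\times\nu\rangle=0 .
\end{align*}

\subsubsection*{Evaluation on $X\times Y$}
Restrict the cover and all cochains to $X\times Y$. There $\bar c=c\otimes1$. Composing with $\rho_X$ and $\rho_Y$ shows that the projections to $X$ and to $Y$ are null-homotopic on each member of the cover. By Lemma~\ref{lem:cochains}(c), $\bs{uv}=D\bs q$ with $\bs q\in F^1$. The cocycle $\bs{ur}+\bs q\bs v^3$ represents an element of $\langle u\otimes1,v\otimes1,v^3\otimes1\rangle$. So its class has the form
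\[
\xi'=\xi\otimes1+(u\otimes1)e+(v^3\otimes1)e',\qquad e,e'\in H^*(X\times Y).
\]

Let $\tau\in H^*(Y)$ be a nonzero product of $m$ classes of positive degree, and choose $\zeta\in H_*(Y)$ with $\tau\frown\zeta=[*]$. By Lemma~\ref{lem:cochains}(a), the class $\gamma\otimes\tau$ has a representative $\bs w\in F^{j+m}$. By \eqref{eq:vanish} we have $\bs w\bs u^2\bs q\bs v^3\bs\beta=0$. Therefore
\[
\bs w\,\bs u^3\bs r\bs\beta=\bs w\,\bs u^2(\bs{ur}+\bs q\bs v^3)\bs\beta .
\]
Evaluate these cocycles on $\mu'\times\zeta$. Since $u^3\frown\mu=0$ and $uv=0$, the terms with $e$ and $e'$ drop out, and
\[
\langle\theta_0,\mu\times[*]\rangle
=\langle(\beta u^2\otimes1)\xi',\ \mu\times[*]\rangle
=\langle\beta u^2\xi,\mu\rangle=1 .
\]
This contradicts the first evaluation.
\end{proof}

\section{Proof of Theorems~\ref{th:gap} and~\ref{th:sharp}}\label{s:examples}

\subsection{Sphere bundles}
Let $b\ge2$ be a power of $2$. Let $P$ be a closed connected smooth manifold with a free involution and an equivariant map $\varphi\colon P\to S^{4b-1}$ to the antipodal sphere. Put $Q=P/\{\pm1\}$, and assume that $H^*(\RP^{4b-1})\to H^*(Q)$ is injective. Let $B\subset Q\times Q$ be a connected subcomplex containing $\{*\}\times Q$, and let $\tilde B\subset P\times P$ be its preimage.

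The group $\Gamma=\{\pm1\}^2$ acts on $\tilde B$. It also acts on the unit sphere $S\subset\C^{b/2}\oplus\C^{b/2}$ by $(z,w)\mapsto(\pm z,\pm w)$. Define
\[
X=(\tilde B\times S)/\Gamma,\qquad p\colon X\to B .
\]
These spaces are relatives of the projective product spaces of Davis \cite{Da}. Let $x,y\in H^1(B)$ be the classes pulled back from $\RP^{4b-1}$ through the two factors, and put $u=x^b$, $v=y^b$. We use the same letters for their images in $H^*(X)$. If $L_x$ and $L_y$ are the corresponding real line bundles, then $X$ is the sphere bundle of $bL_x\oplus bL_y$. Its mod $2$ Euler class is $uv$.

Let $p_!\colon H^*(X)\to H^{*-2b+1}(B)$ be the Gysin map, and let $p^!$ be the dual map in homology. Both are $H^*(B)$-linear.

\begin{lemma}\label{lem:bundle}
{\rm(a)} $\TC X\le\TC B+1$.

{\rm(b)} If $\tilde B$ is covered by $t+1$ open $\Gamma$-invariant sets that are null-homotopic in $\tilde B$, then $\cat X\le6b-1+t$.

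{\rm(c)} The conditions \eqref{eq:hyp1} hold, and $p_!\xi=v^3$ for some $\xi\in\langle u,v,v^3\rangle$.
\end{lemma}

Part (a) is a case of Dranishnikov's bound for twisted products \cite{Dr2}, and (b) mixes covers in the manner of \cite{OS}. We give direct proofs.

\begin{proof}
(a) Elements of $\Gamma$ have eigenvalues $\pm1$. So the $\Gamma\times\Gamma$-invariant open sets
\[
O_0=\{(s,s')\mid s'\notin\Gamma s\},\qquad O_1=\{(s,s')\mid s'\notin\sqrt{-1}\,\Gamma s\}
\]
cover $S\times S$. On $O_0$ join $s$ to $s'$ by the shortest arc. On $O_1$ first rotate $s$ to $\sqrt{-1}\,s$ by scalars, and then take the shortest arc to $s'$. Both rules commute with the diagonal action of $\Gamma$.

The sets $O_0$, $O_1$ define a cover of $X\times X$. A second cover is pulled back from a cover of $B\times B$ by $\TC B+1$ sets $V$ over which paths can be chosen continuously. Consider a pair of points of $X$ that lies over $V$ and $O_i$. Lift the chosen path in $B$ to a path in $\tilde B$ from $a$ to $a'$, and write the two points as $[a,s]$ and $[a',s']$. These data are unique up to the diagonal action of $\Gamma$. Hence the lifted path and the path from $s$ to $s'$ define a path in $X$ that depends continuously on the pair. Now apply Lemma~\ref{lem:product}.

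(b) For $(z,w)\in S$ put $\kappa=\max\{0,|w|-|z|\}$ and $\kappa'=\max\{0,|z|-|w|\}$. For $(a_1,a_2)\in\tilde B$ the vectors $(z,\kappa\varphi(a_1))$ and $(w,\kappa'\varphi(a_2))$ are nonzero, and $\kappa\kappa'=0$. Normalizing them gives an equivariant map
\[
\tilde B\times S\to(S^{b-1}\times S^{5b-1})\cup(S^{5b-1}\times S^{b-1})
\]
to a free $\Gamma$-complex of dimension $6b-2$. So $X$ has a cover by $6b-1$ open sets that lift to $\tilde B\times S$.

A second cover of $X$ comes from the given cover of $\tilde B$. A third comes from the complements of two distinct orbits in $S$. An intersection of members of the three covers lifts to a null-homotopic subset of $\tilde B\times S$. Lemma~\ref{lem:product} gives $\cat X\le(6b-2)+t+1$.

(c) The Euler class $uv$ vanishes on $X$, and $v^4=0$ already on $B$. Over $\{*\}\times Q$ the bundle $L_x$ is trivial, so $p$ has a section there. This section pulls $u$ back to zero and $v^3$ to a nonzero class. This proves \eqref{eq:hyp1}.

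On the disc bundle choose cocycles $u_0,v_0$ representing $u,v$, and a Thom cocycle $t_0$ vanishing on $X$. There are cochains $q_0,r_0$ with $\delta q_0=u_0v_0+t_0$ and $\delta r_0=v_0^4$. Then $\delta(u_0r_0+q_0v_0^3)=t_0v_0^3$. Hence the restriction of $u_0r_0+q_0v_0^3$ to $X$ represents a class $\xi\in\langle u,v,v^3\rangle$ with $p_!\xi=v^3$.
\end{proof}

\subsection{The groups $SU(n)/\{\pm1\}$}
Let $n=2b$ and $P=SU(n)$, with the involution $g\mapsto-g$. Let $\varphi(g)\in S^{2n-1}$ be the first column of $g$. The following facts are essentially known (compare \cite{Si} and \cite{IMN}); we include a proof.

\begin{lemma}\label{lem:SU}
{\rm(a)} $P$ is covered by $n$ invariant open sets that are null-homotopic in $P$.

{\rm(b)} $\cat Q\le3n-3$.

{\rm(c)} The top class of $Q$ is the product of $x^{2n-1}$ and $n-2$ classes of positive degree, where $x$ is pulled back from the generator of $H^1(\RP^{2n-1})$.
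\end{lemma}

\begin{proof}
Choose real linear forms $l_1,\dots,l_{3n-2}$ on $\C^n$ so that any $2n$ of the forms $l_1,\dots,l_{3n-2},\operatorname{Im}z_1$ are independent. At most $2n-1$ of the $l_i$ vanish at any unit vector. There are finitely many unit vectors at which exactly $2n-1$ vanish, and they satisfy $|\operatorname{Im}z_1|>\varepsilon$ for some $\varepsilon\in(0,1)$.

Choose distinct unit complex numbers $\lambda_1,\dots,\lambda_{3n-2}$ with arguments in $(0,\varepsilon/n)$. Let $N_i\subset P$ be the set of matrices having neither $\lambda_i$ nor $-\lambda_i$ as an eigenvalue. This set is invariant. A branch of the logarithm contracts it in $U(n)$, so it is null-homotopic in the retract $SU(n)$. Since $\det g=1$, a matrix $g$ lies outside at most $n-1$ of the $N_i$. This proves (a).

If $g$ lies outside exactly $n-1$ of the $N_i$, then all its eigenvalues have imaginary part of absolute value less than $\varepsilon$. Then $|\operatorname{Im}g_{11}|<\varepsilon$, so at most $2n-2$ of the $l_i$ vanish at $\varphi(g)$. Thus for every $g$ there are at most $3n-3$ indices $i$ with $g\notin N_i$ or $l_i(\varphi(g))=0$. So the $3n-2$ sets
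\[
\{\pm g\mid g\in N_i,\ l_i(\varphi(g))>0\}
\]
cover $Q$. The $i$-th set lifts to $N_i$, which proves (b).

The map $Q\to\RP^{2n-1}$ is a principal $SU(n-1)$-bundle. The associated complex vector bundle $E$ satisfies $E\oplus\C\cong n(L_x\otimes\C)$. Its total Chern class mod $2$ is $(1+x^2)^n=1$, because $n$ is a power of $2$. So the $n-2$ exterior generators of $H^*(SU(n-1))$ transgress to zero and extend to $Q$. The Leray--Hirsch theorem gives (c).
\end{proof}

\subsection{Proof of Theorem~\ref{th:gap}}
Take $P=SU(2b)$ and $B=Q\times Q$, so that $X$ is a closed manifold. Since $B$ is a connected Lie group, $\TC B=\cat B\le12b-6$. Hence $\TC X\le12b-5$. Apply Lemma~\ref{lem:product} to the two covers of $B$ given by Lemma~\ref{lem:SU}(a). This shows that Lemma~\ref{lem:bundle}(b) holds with $t=4b-2$, so $\cat X\le10b-3$.

The top class of $B$ is $\alpha x^{4b-1}y^{4b-1}$, where $\alpha$ is a product of $4b-4$ classes of positive degree. Put
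\[
\beta=\alpha x^{b-1}y^{b-1},\qquad\gamma=x^b,\qquad\mu'=p^![B],\qquad\mu=u\frown\mu' .
\]
Then $\ell=6b-6$ and $j=b$. The first two conditions in \eqref{eq:hyp2} follow from $u^4=0$ and $uv=0$. The third holds because
\[
\langle\beta u^2\xi,\mu\rangle=\langle\beta u^3v^3,[B]\rangle=1 .
\]
For $m\le b-1$, Proposition~\ref{prop:lower} gives
\[
\TC(X\vee Y)\ge12b-5+m .
\]
Taking $Y$ to be a point, we get $\TC X=12b-5$. Theorem~\ref{th:upper} now gives $\TC(X\vee Y)=\TC X+m$. Finally, $\TC Y\le2b-2$ and $\cat X+\cat Y\le11b-4$, and both numbers are less than $12b-5$. \qed

\medskip

REMARK 3. A smaller example comes from $b=2$, $P=S^7$ and $\alpha=1$. The same proof, with $t=2$, shows that the $17$-manifold $X=(S^7\times S^7\times S^3)/\Gamma$ has $\cat X\le13$, $\TC X=15$, and $\TC(X\vee S^q)=16$ for every $q\ge1$.

\subsection{Proof of Theorem~\ref{th:sharp}}
Take $b=2$, $P=S^7$ and $\varphi=\mathrm{id}$. Let $B$ be the $12$-skeleton of $K=\RP^7\times\RP^7$:
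\[
B=(\RP^5\times\RP^7)\cup(\RP^6\times\RP^6)\cup(\RP^7\times\RP^5).
\]
Then $X$ is an $S^3$-bundle over $B$, and $\dim X=15$.

\subsubsection*{The value of $M(X,T^3)$}
First we show that $\TC B\le14$, by a standard comparison for skeleta (see \cite{Pa}). The map $\Omega B\to\Omega K$ is $11$-connected. Joining with a nonempty complex raises the connectivity of a map by at least one. Changing one factor at a time, we see that the induced map of $15$-fold joins is $25$-connected. This is the map on fibers of $\Delta^{14}_2(B)\to\Delta^{14}_2(K)|_{B\times B}$. The target has a section because $\TC K\le14$, and the section lifts because $\dim(B\times B)=24$. So $\TC B\le14$ and $\TC X\le15$.

Since $2L_x$ is trivial over $\RP^1\times\RP^7$, the bundle $p$ has a section $\sigma$ there. Write $\bar c=c\otimes1+1\otimes c$. The class $\xi$ has degree $9$, so $\sigma^*\xi=0$. Therefore
\[
\big\langle\bar x^7\bar y^7\bar\xi,\ p^![\RP^6\times\RP^6]\times\sigma_*[\RP^1\times\RP^7]\big\rangle
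=\big\langle x^6\xi,\ p^![\RP^6\times\RP^6]\big\rangle=1 .
\]
Hence $\TC X=15$.

Triangulate $B$. It is covered by two open sets which deform to the $6$-skeleton and to the dual complex of dimension $5$. The space $\tilde B$ is the $12$-skeleton of a cell structure on $S^7\times S^7$, so it is $6$-connected. Thus the preimages of the two sets are null-homotopic in $\tilde B$. Lemma~\ref{lem:bundle}(b) with $t=1$ gives $\cat X\le12$. So $\cat(X\times T^3)\le15$ and $M(X,T^3)=15$.

\subsubsection*{The value of $\TC(X\vee T^3)$}
Put $\beta=xy$, $\gamma=1$ and $\mu=p^![\RP^5\times\RP^7]$. Then $u^3\frown\mu=0$, and
\[
v^2\frown\mu=p^![\RP^5\times\RP^3]=uv\frown p^![\RP^7\times\RP^5]=0 .
\]
Also $\langle\beta u^2\xi,\mu\rangle=\langle x^5y^7,[\RP^5\times\RP^7]\rangle=1$. Proposition~\ref{prop:lower} with $\ell=2$, $j=0$ and $m=3$ gives $\TC(X\vee T^3)\ge16$. Lemma~\ref{lem:paste} with $r=2$ and $k=16$ gives the reverse inequality. \qed

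\end{document}
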